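\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[matrix,arrow]{xy}
\usepackage{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\OO}{\mathcal O}
\newcommand{\bir}{\dashrightarrow}

\title{Bounded toroidal and toric models via units}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a direct proof, with computable bounds, of Birkar's theorems on relatively bounded toroidal and toric models of fibrations over curves.
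\end{abstract}

\tableofcontents

\section{\bf Introduction}

Throughout, $k$ is an algebraically closed field of characteristic zero. Birkar \cite{B1} showed that a fibration over a curve whose general fibres have bounded degree can be altered into a toroidal one whose general fibres still have bounded degree. This is an ingredient in his proofs of conjectures of Shokurov and M$^{\rm c}$Kernan \cite{B2}. Classical semistable reduction \cite{KKMS} does not provide such a bound.

The proof in \cite{B1} puts all the fibrations into universal families over Hilbert schemes. It alters these families using resolution of singularities and de Jong's theorems on nodal curves \cite{dJ1,dJ2}, pulls the result back, and treats the bad loci by noetherian induction. Our construction needs none of these tools. It works with one fibration at a time and writes down the model in terms of algebraic functions of bounded degree.
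\bigskip

{\textbf{\sffamily{Toroidal models.}}}
The main result is \cite[Theorem 1.1]{B1}. The terminology is recalled in \ref{ss-degree}, \ref{ss-charts} and \ref{ss-good}.

\begin{thm}\label{t-toroidal}
For $d,r\in\N$ there is $r'\in\N$, computable from $d,r$, with the following property. Let $(X,D)$ be a $d$-dimensional couple, $f\colon X\to Z$ a surjective projective morphism to a smooth curve, and $z\in Z$ a closed point. Let $A$ be very ample over $Z$, with $\deg_{A/Z}A\le r$ and $\deg_{A/Z}D\le r$. After replacing $Z$ by a neighbourhood of $z$, there are a commutative diagram of couples
$$
\xymatrix{
(X',D')\ar[d]_{f'}\ar[r]^{\pi} & (X,D)\ar[d]^f\\
(Z',E')\ar[r]^{\mu} & Z
}
$$
and a divisor $A'$ on $X'$, very ample over $Z'$, such that
\begin{enumerate}
\item $f'$ is toroidal and, if $d\ge2$, is the composite of a good tower of $d-1$ families of split nodal curves;
\item $\pi$ and $\mu$ are alterations;
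\item $\deg_{A'/Z'}A'$, $\deg_{A'/Z'}D'$, $\deg\pi$ and $\deg\mu$ are at most $r'$;
\item $\pi$ restricts to a quasi-finite morphism $X'\setminus D'\to X\setminus D$;
\item the fibre of $X'\to Z$ over $z$ lies in $D'$;
\item $D'$ is the support of a Cartier divisor $G'\ge0$ with $A'-G'$ ample over $Z'$;
\item $A'-\pi^*A$ is ample over $Z'$.
\end{enumerate}
\end{thm}
\bigskip

{\textbf{\sffamily{Toric models.}}}
The construction comes with explicit local coordinates, so it also yields \cite[Theorem 1.2]{B1}.

\begin{thm}\label{t-toric}
The data in Theorem \ref{t-toroidal} can be chosen so that the following holds. Let $x'\in X'$ be a closed point. After replacing $Z'$ by a neighbourhood of $z'=f'(x')$, there is a commutative diagram over $Z'$
$$
\xymatrix{
& M'\ar[ld]\ar[rd] & & N'\ar[ll]\ar[d]\\
(X',D') & & (Y',L')\ar@{-->}[r] & P'=\PP^{d-1}_{Z'}
}
$$
of varieties and couples with the properties below. Here $B'$ is the sum of the coordinate hyperplanes of $P'$ and the inverse image of $E'$.
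\begin{enumerate}
\item The solid arrows and the maps to $Z'$ are projective morphisms, $(Y',L')\to(Z',E')$ is a morphism of couples, and $Y'\bir P'$ is birational.
\item $N'\to M'$ is birational, and $N'\to P'$ is an alteration.
\item Both morphisms out of $M'$ are \'etale at a closed point $m'$ over $x'$.
\item Near $m'$, the divisors $D'$ and $L'$ have the same inverse image.
\item The map $P'\setminus B'\bir Y'$ is an open immersion.
\item The pair $(Y',L')$ is lc near the image $y'$ of $m'$, and its lc places with centre at $y'$ are lc places of $(P',B')$.
\item Some Cartier divisor $H'$ on $Y'$, ample over $Z'$, satisfies
$$\vol_{/Z'}(A'|_{N'}+H'|_{N'}+B'|_{N'})\le r'.$$
\end{enumerate}
\end{thm}
\bigskip

{\textbf{\sffamily{The method.}}}
If both $\phi$ and $1-\phi$ are units on the interior of a toroidal couple, then $\phi$ is a morphism to $\PP^1$ (Lemma \ref{l-unit}). So we never have to resolve a rational map. It is enough to build a tower on whose interior a given finite set of algebraic functions become units. We do this one variable at a time, by normalising a family of rational curves in a Galois cover. What this requires of the base is again that finitely many explicit functions be units, and B\'ezout's inequality bounds their degrees.

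Beyond textbook facts we use two results. One is Abhyankar's lemma for toroidal couples (Lemma \ref{l-abhyankar}). The other is Kawamata--Viehweg vanishing, which turns a free ample divisor into a very ample one (Lemma \ref{l-adjoint}).
\bigskip

{\textbf{\sffamily{Earlier work.}}}
Induction through fibrations by curves, and the use of sections to split a nodal family, are due to de Jong \cite{dJ1,dJ2}. Bogomolov and Pantev \cite{BP} combined covers of genus zero families with Abhyankar's lemma to resolve singularities; see also \cite{P}. The description of pointed trees of lines by cross-ratios comes from \cite{GHP}. Our covers are admissible covers in the sense of \cite{HM}; for a one-dimensional base compare \cite{LL}.

The closest results on towers are those of Mochizuki \cite{M} and Saito \cite{S}, who extend families of curves over log regular bases and compactify iterated fibrations by hyperbolic curves. Lemma \ref{l-unit} can be seen as the case of four-pointed rational curves of Mochizuki's extension theorem. What we add is an induction phrased entirely in terms of units, which keeps track of degrees.

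\section{\bf Preliminaries}

\subsection{Morphisms, degree, and volume}\label{ss-degree}
Varieties are integral and quasi-projective. An \emph{alteration} is a surjective, generically finite, projective morphism of varieties. Let $f\colon X\to Z$ be surjective and projective, with general fibre $V$ of dimension $n$. We write
$$\deg_{A/Z}D=D|_V\cdot(A|_V)^{n-1},\qquad \vol_{/Z}(D)=\vol(D|_V).$$
If $n=0$, we read $\deg_{A/Z}A$ as $\deg f$. Both theorems are then immediate on taking $X'=Z'$ to be the normalisation of $X$, with boundary the inverse image of $D\cup f^{-1}(z)$. So we will assume $d\ge2$.

\subsection{Adjoint divisors}

\begin{lem}\label{l-adjoint}
Let $H$ be an ample base point free Cartier divisor on a normal projective variety $V$ of dimension $m\ge1$.
\begin{enumerate}
\item If $V$ is klt and $K_V$ is Cartier, then $K_V+jH$ is very ample for $j\ge m+2$.
\item If $|H|$ defines a birational morphism, then $(H^m-m-2)H-K_V$ is linearly equivalent to an effective divisor.
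\end{enumerate}
\end{lem}
\begin{proof}
(1) Kawamata--Viehweg vanishing gives $H^i(V,K_V+lH)=0$ for $i,l>0$. So $K_V+(j-1)H$ is $0$-regular with respect to $H$. The sum of $H$ and a $0$-regular Cartier divisor is very ample \cite[Example 1.8.22]{L}.

(2) A general projection maps $V$ finitely and birationally onto a hypersurface of degree $H^m$ in $\PP^{m+1}$. By adjunction and duality, the divisor in question is linearly equivalent to the conductor.
\end{proof}

\subsection{Algebraic functions of bounded degree}
Let $F=k(Z)$, where $Z$ is a smooth curve. Fix variables $x_1,x_2,\dots$ and nested algebraic closures $\Omega_n$ of $F(x_1,\dots,x_n)$, for $n\ge0$. We abbreviate $(x_1,\dots,x_n)$ to $\mathbf x$.

For $\phi\in\Omega_n$, let $p_\phi\in F[\mathbf x,T]$ be an irreducible polynomial with $p_\phi(\mathbf x,\phi)=0$. The \emph{degree} of $\phi$ is the total degree of $p_\phi$. The \emph{size} of a finite subset of $\Omega_n$ is the sum of the degrees of its elements. A number is \emph{bounded} if it is at most a computable function of $n$ and of the bounds assumed in the statement at hand. In particular, bounds never depend on $F$.

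\begin{lem}\label{l-bezout}
Let $\Phi\subset\Omega_n$ contain $x_1,\dots,x_n$ and have bounded size.
\begin{enumerate}
\item Any $n+1$ elements of $\Phi$ satisfy a non-trivial relation of bounded degree over $F$. Hence $F(\Phi)$ has bounded degree over the subfield generated by $F$ and any $n$ algebraically independent elements of $\Phi$.
\item Suppose the coefficients of $0\ne\rho\in\Omega_n[T]$ are polynomials over $F$ of bounded degree in the elements of $\Phi$, and $\deg\rho$ is bounded. Then the roots of $\rho$ have bounded degree. In particular, field operations and roots of bounded order preserve boundedness of degree.
\item Let $V\to C$ be a surjective projective morphism from a variety to a smooth curve, with $F\subseteq k(C)\subseteq k(V)=F(\Phi)$. If each $\phi\in\Phi$ is a morphism $V\to\PP^1$, then $\vol_{/C}(\sum_{\phi\in\Phi}\phi^*(\infty))$ is bounded.
\end{enumerate}
\end{lem}
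\begin{proof}
Consider the intersection of the hypersurfaces $p_\phi(\mathbf x,T_\phi)=0$, $\phi\in\Phi$, in affine space over $F$. The point $(\mathbf x,\Phi)$ is isolated in its fibre over the generic point of $\A^n_F$, so it is the generic point of an irreducible component. This component has degree at most $\prod\deg\phi$, by B\'ezout's inequality. Linear projections do not increase degrees, so (1) follows. For (2), add one more variable and the equation $\rho=0$, and argue in the same way.

In (3) the divisor is nef, so its volume is its top self-intersection on the generic fibre. This is a sum of boundedly many terms, each equal to $0$ or to a degree $[k(V):k(C)(\phi_1,\dots,\phi_n)]$. These are bounded by (1).
\end{proof}

\begin{lem}\label{l-places}
Let $n\ge1$. Let $\Phi\subset\Omega_n\setminus\{0\}$ have bounded size and be closed under conjugation over $F(\mathbf x)$. Let $q$ be $\infty$ or an element of $\Omega_{n-1}$ of bounded degree. Then there is a set $\Phi_q\subset\Omega_{n-1}$ of bounded size such that, for every field
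$$F(x_1,\dots,x_{n-1},\Phi_q)\subseteq K\subseteq\Omega_{n-1},$$
the function field $K(x_n,\Phi)$ has a $K$-rational place over $x_n=q$.
\end{lem}
\begin{proof}
Embed $\Omega_{n-1}(x_n,\Phi)$ in $\Omega_{n-1}((\tau))$ by Puiseux expansion, with $x_n=q+\tau^e$, or $x_n=\tau^{-e}$ if $q=\infty$. The ramification index $e$ is bounded. For any non-zero $\phi$ in this field, two of the terms of $p_\phi(\mathbf x,\phi)$, grouped by powers of $\phi$, have the same order in $\tau$. Hence $|\ord_\tau\phi|\le e\deg\phi$.

Apply this to the elements of $\Phi$ and their differences. We get a bounded $N$ such that each $\phi\in\Phi$ has an expansion $\sum_{i\ge-N}c_i\tau^i$, and the coefficients $c_i$ with $i\le N$ distinguish the elements of $\Phi$. Let $\Phi_q$ consist of these coefficients, together with $q$ if $q\ne\infty$. Each $c_i$ is a root of the lowest non-zero coefficient, with respect to $\tau$, of
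$$\textstyle p_\phi\bigl(\mathbf x,\ \sum_{j<i}c_j\tau^j+T\tau^i\bigr).$$
So $\Phi_q$ has bounded size, by Lemma \ref{l-bezout}(2) and induction on $i$.

An automorphism of $\Omega_{n-1}$ over $K$, acting on coefficients, fixes $F(\mathbf x)$ and therefore permutes $\Phi$. It fixes the distinguishing coefficients, so it fixes each element of $\Phi$. Thus $K(x_n,\Phi)\subseteq K((\tau))$, which gives the place.
\end{proof}

\section{\bf Toroidal couples and units}

\subsection{Couples, charts, and monomials}\label{ss-charts}
A \emph{couple} $(S,E)$ is a variety with a reduced Weil divisor. A \emph{morphism of couples} $g\colon(Y,D)\to(S,E)$ is a morphism with $g^{-1}E\subseteq D$. For a closed point $s\in S$ we denote the henselisation of $\OO_{S,s}$ by $R_s$. Units of $R_s$ have roots of all orders.

Let $\Lambda$ be the monoid of lattice points of a strongly convex rational polyhedral cone. Let $W=\Spec k[\Lambda]\times\Gm^l$, and let $o\in W$ be a closed point over the torus-fixed point of the first factor. A \emph{chart} of $(S,E)$ at $s$ is a $k$-isomorphism $R_o\simeq R_s$ under which the toric boundary corresponds to $E$. A couple is \emph{toroidal} if it has a chart at every closed point. A morphism is \emph{toroidal} if at every closed point it is induced by a toric morphism of charts. Passing to completions gives the corresponding conditions in \cite{B1}.

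A \emph{monomial} at $s$ is a non-zero element of $\Frac R_s$ whose divisor is supported on $E$. Given a chart, every monomial is a unit times a character $\chi^m$, with $m\in\Lambda^{\rm gp}$. Indeed, toric prime divisors are normal, so they stay prime in $\Spec R_s$. The fractional ideal of a monomial is therefore generated by characters, and by Nakayama's lemma one of them suffices.

\begin{lem}\label{l-unit}
Suppose $(S,E)$ has a chart at $s$, and let $\phi\in k(S)$. If $\phi$ and $1-\phi$ are monomials at $s$, then $\phi\colon S\bir\PP^1$ is a morphism near $s$.
\end{lem}
\begin{proof}
Write $\phi=\epsilon\chi^a/\chi^c$ and $1-\phi=\epsilon'\chi^b/\chi^c$, with $a,b,c\in\Lambda$ and units $\epsilon,\epsilon'$. Then $\chi^c=\epsilon\chi^a+\epsilon'\chi^b$. Expanding in $\widehat R_s=k[[\Lambda\oplus\N^l]]$, we see that $c\in a+\Lambda$ or $c\in b+\Lambda$. So $1/\phi$ or $1/(1-\phi)$ lies in $R_s\cap k(S)=\OO_{S,s}$.
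\end{proof}

\subsection{Standard morphisms}\label{ss-standard}
Let $g\colon(Y,D)\to(S,E)$ be a morphism to a toroidal couple. Let $y$ be a closed point over $s$, and put $R=R_s$. We call $g$ \emph{standard at $y$} if $R_y$, with its boundary, is the henselisation of one of the following $R$-algebras at the indicated closed point over $s$:
\begin{itemize}
\item[(a)] $R[u^{\pm1}]$ at any such point, with boundary the inverse image of $E$;
\item[(b)] $R[u]$ at $u=0$, with boundary the inverse image of $E$ plus $\{u=0\}$;
\item[(c)] $R[u,v]/(uv-\lambda)$ at $u=v=0$, where $\lambda\in\mathfrak m_R$ is a monomial, with boundary the inverse image of $E$.
\end{itemize}
We call $g$ \emph{standard} if it is standard at all closed points.

Any chart $W$ at $s$ then extends to a chart at $y$ which is toric over $W$. In types (a) and (b) take $W\times\Gm$ and $W\times\A^1$. In type (c), rescale $v$ by a unit so that $\lambda=\chi^c$, and take $\{uv=\chi^c\}\subset W\times\A^2$. This is the normal toric variety obtained by replacing $\Lambda$ with
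$$\{(m,j)\in\Lambda^{\rm gp}\oplus\Z\mid m\in\Lambda,\ m+jc\in\Lambda\},$$
where $(m,j)$ corresponds to $\chi^mu^j$.

It follows that the source of a standard morphism is toroidal, and that composites of standard morphisms are toroidal. It also follows that the monomials at $y$ modulo units form the group $\Lambda^{\rm gp}$ in type (a), and $\Lambda^{\rm gp}\oplus\Z u$ in types (b) and (c). Finally, the three models spread out to \'etale neighbourhoods. So a standard morphism is flat, its geometric fibres are reduced curves with at worst nodes, and it is smooth over $S\setminus E$.

\subsection{Abhyankar's lemma}
We quote the following form of the log purity theorem; see \cite[Theorem B]{M} or \cite[Theorem 7.6 and 4.7]{I}. Over $\mathbb C$ it expresses the fact that the local fundamental group of the interior of a toric variety is abelian and dual to the group of monomials modulo units.

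\begin{lem}\label{l-abhyankar}
Let $(P,B)$ be a toroidal couple. Let $Y\to P$ be a finite surjective morphism from a normal variety, \'etale over $P\setminus B$. If $y$ is a closed point over $p$, then $\Frac R_y$ is generated over $\Frac R_p$ by roots of monomials.
\end{lem}

\section{\bf Nodal curves and bounded toroidalisation}

In this section we construct the towers and prove Theorem \ref{t-toroidal}.

\subsection{Good towers}\label{ss-good}
A \emph{family of split nodal curves} is a flat projective morphism $g\colon Y\to S$ satisfying two conditions. Its geometric fibres are connected reduced curves with at worst nodes. In the fibre over each point $s$, closed or not, the nodes are $k(s)$-rational and the irreducible components are smooth and geometrically irreducible.

Such a family $(Y,D)\to(S,E)$ is \emph{good} if it is smooth over $S\setminus E$, and $D$ is the union of $g^{-1}E$ and disjoint sections lying in the smooth locus of $g$. A \emph{good tower} is a sequence of good families.

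\subsection{Families of genus zero}\label{ss-genus0}
Let $\Sigma$ be a finite subset of a field of characteristic zero, containing $0$ and $1$. Its \emph{test set} $Q\supseteq\Sigma$ consists of the elements
$$a+j(b-a)\quad\text{and}\quad a\pm\sqrt{(b-a)(c-a)}$$
of an algebraic closure, where $a,b,c\in\Sigma$ and $j=0,\dots,|\Sigma|$.

Let $(S,E)$ be a toroidal couple with function field $K$. Assume that $Q\subset K$ and that
\begin{equation}\label{e-units}
\text{differences of distinct elements of $Q$ are units on $S\setminus E$.}
\end{equation}
Let $x$ be the coordinate on $\PP^1_K$. For distinct $a,b\in\Sigma$ put
$$w_{ab}=\frac{x-a}{b-a},\qquad\text{so that}\qquad 1-w_{ab}=w_{ba},\quad w_{01}=x.$$
These functions embed $\PP^1_K$ in the generic fibre of $S\times\prod_{a\ne b}\PP^1\to S$. Let $P$ be the closure of the image. Let $B\subset P$ be the union of the inverse image of $E$ and the closures of the points of $\Sigma\cup\{\infty\}$. Over $S\setminus E$, the family $P$ is just $\PP^1$ with coordinate $x$, by \eqref{e-units}.

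\begin{lem}\label{l-genus0}
In this situation the following hold.
\begin{enumerate}
\item The morphism $(P,B)\to(S,E)$ is standard, and the models of \ref{ss-standard} hold Zariski locally. We can take $u,v$ among the $w_{ab}^{\pm1}$, and $\lambda$ of the form $(b-a)/(c-a)$ with $a,b,c\in\Sigma$.
\item Each point of $Q\cup\{\infty\}$ extends to a section of $P\to S$. These sections cover the non-smooth locus of $P\to S$. They meet each component of each geometric fibre in a smooth point outside the horizontal part of $B$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{Step 1.}
Let $p\in P$ be a closed point over $s$, and put $\OO=\OO_{S,s}$. Each ratio $(x-a)/(x-b)=w_{ab}/(w_{ab}-1)$ is a morphism $P\to\PP^1$, so it or its inverse is regular at $p$. Hence we can choose $a\in\Sigma$ such that $(x-a)/(x-b)$ is regular at $p$ for all $b$. This means that $w_{ab}(p)\ne1$ for all $b\ne a$.

By \eqref{e-units} and Lemma \ref{l-unit}, the ratios $(b-a)/(c-a)$ are morphisms $S\to\PP^1$. So we can list $\Sigma\setminus\{a\}$ as $b_1,\dots,b_m$ with $(b_i-a)/(b_{i+1}-a)\in\OO$. Put $w_i=w_{ab_i}$, so that $w_{i+1}\in\OO w_i$. One of the following cases occurs.
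\begin{itemize}
\item[(a)] Some $w_i(p)$ is neither $0$ nor $\infty$. Put $u=w_i$.
\item[(b)] All the $w_i(p)$ are $0$, or all are $\infty$. Put $u=w_1$ or $u=1/w_m$ respectively.
\item[(c)] For some $i$, $w_i(p)=\infty$ and $w_{i+1}(p)=0$. Put $u=w_{i+1}$ and $v=1/w_i$. Then $uv=\lambda:=(b_i-a)/(b_{i+1}-a)$.
\end{itemize}
Let $\OO'$ be the localisation of $\OO[u]$, or of $\OO[u,v]$ in case (c), which is dominated by $\OO_{P,p}$. It is a local ring of the corresponding standard model.

\emph{Step 2.}
We show that $\OO'=\OO_{P,p}$. For each $j$, either $w_j$ or $1/w_j$ lies in $\OO'$, with value different from $1$. Since
$$x-b_j=(b_j-a)(w_j-1)=(x-a)(1-1/w_j),$$
the function $x-b_j$ is a unit times $b_j-a$ or $x-a$. Both of these are monomials of the model. So all the $x-b$, and hence all the $w_{bc}$, are monomials. By Lemma \ref{l-unit}, the $w_{bc}$ define a morphism $\Spec\OO'\to P$, so $\OO'=\OO_{P,p}$.

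The horizontal part of $B$ consists of the horizontal zeros and poles of the monomials $x-b$. Near $p$ it is therefore $\{u=0\}$ in case (b) and empty otherwise. This proves (1).

\emph{Step 3.}
For $q\in Q\cup\{\infty\}$, each $w_{ab}(q)$ is either one of $0,1,\infty$, or satisfies the hypothesis of Lemma \ref{l-unit} everywhere on $S$. So $q$ extends to a section. In case (c), the point $q=a+\sqrt{(b_i-a)(b_{i+1}-a)}$ satisfies $u(q)^2=v(q)^2=\lambda$, so its section passes through $p$. Thus the sections contain all closed points of the non-smooth locus, and hence the whole locus.

Let $C$ be a component of the fibre over a geometric point $\bar s$. Some $w=w_{ab}$ maps $C$ onto $\PP^1$. Let $V\subset S\times\PP^1$ be the complement of the sections $w(c)$, for $c\in\Sigma\cup\{\infty\}$. On $V$, with boundary the inverse image of $E$, every $x-c=(b-a)(w-w(c))$ is a monomial. By Lemma \ref{l-unit}, the birational morphism $P\to S\times\PP^1$ given by $w$ is an isomorphism over $V$. Choose $j\in\{0,\dots,|\Sigma|\}$ with $(\bar s,j)\in V$. The unique point over $(\bar s,j)$ lies on $C$ and on the section $a+j(b-a)$, and it is as required.
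\end{proof}

\subsection{Galois covers}

\begin{prop}\label{p-cover}
In the situation of \ref{ss-genus0}, let $L/K(x)$ be a finite Galois extension. Let $Y$ be the normalisation of $P$ in $L$, and let $D$ be the inverse image of $B$. Assume that
\begin{itemize}
\item $Y\to P$ is \'etale over $P\setminus B$, and
\item $L$ has a $K$-rational place over each point of $Q\cup\{\infty\}$.
\end{itemize}
Then $g\colon(Y,D)\to(S,E)$ is standard and is a good family of split nodal curves. In its local models, $u$ and $\lambda$ can be taken to be roots, of order at most $[L:K(x)]$, of the functions in Lemma \ref{l-genus0}(1).
\end{prop}
\begin{proof}
\emph{Step 1.}
The Galois group acts transitively on the geometric fibres of $Y\to P$. This has two consequences.

First, the inverse image of each section $q\in Q\cup\{\infty\}$ is a union of sections of $g$. Indeed, a $K$-rational place over $q$ extends to a section, as $Y\to P$ is finite and $S$ is normal, and we take its translates.

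Second, let $y$ be a point of a geometric fibre $Y_{\bar s}$. Then every component of $P_{\bar s}$ through the image of $y$ is dominated by a component of $Y_{\bar s}$ through $y$. Note also that every component of $Y_{\bar s}$ has positive dimension, so it dominates a component of $P_{\bar s}$.

\emph{Step 2.}
Let $y\mapsto p\mapsto s$ be closed points, let $R=R_s$, and use the model of Lemma \ref{l-genus0}(1) at $p$. By Lemma \ref{l-abhyankar} and \ref{ss-standard}, $\Frac R_y$ is generated over $\Frac R_p$ by elements $\xi$ satisfying equations
\begin{equation}\label{e-root}
\xi^N=\alpha u^j,\qquad \xi\in R_y,\quad 0\ne\alpha\in R,\quad j\ge0.
\end{equation}
Here we have multiplied $\xi$ by a monomial to clear denominators. We claim that, in any such equation, $\alpha$ is an $N$-th power in $R$.

Suppose first that $p$ has type (a) and $y$ lies on a section of $g$. Restricting \eqref{e-root} to the section proves the claim, because $u$ is a unit. Then $R_y=R_p$, so $g$ is smooth at $y$. By Step 1 and Lemma \ref{l-genus0}(2), every component of $Y_s$ contains such a point. So $g$ is smooth on a dense open subset of $Y_s$.

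Now let $y$ be arbitrary. By Step 1, there is a component $C$ of $Y_s$ through $y$ on which $u$ is not identically zero. Equation \eqref{e-root} holds on some \'etale neighbourhood $V$ of $y$ in $Y\times_S\Spec R$. Over a general point of $C$, the scheme $V$ has a $k$-point at which $V\to\Spec R$ is smooth and $u\ne0$. By Hensel's lemma there is a section through this point. Restricting \eqref{e-root} to it proves the claim. In type (c), the claim also holds with $v$ in place of $u$, by the same proof.

\emph{Step 3.}
If $p$ has type (a), the claim gives $R_y=R_p$. Otherwise it shows that $\Frac R_y$ is generated over $\Frac R_p$ by one element $u_1$ with $u_1^e=u$. Since $u$ belongs to a basis of the monomials modulo units, $e$ is the degree of this extension. So $e\le[L:K(x)]$.

In type (c) we have $(vu_1)^e=\lambda v^{e-1}$, so the claim gives $\lambda=\lambda_1^e$ with $\lambda_1\in R$. Put $v_1=\lambda_1/u_1$, so that $v_1^e=v$. In types (b) and (c) respectively, consider
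$$R[u_1]\qquad\text{and}\qquad R[u_1,v_1]/(u_1v_1-\lambda_1).$$
This algebra is finite over the model at $p$, with a single point over $p$. Its henselisation there is normal by \ref{ss-standard}, is finite over $R_p$, and has fraction field $\Frac R_y$. So it equals $R_y$. Thus $g$ is standard at $y$, of the same type as $P\to S$ at $p$.

\emph{Step 4.}
By \ref{ss-standard}, $g$ is flat with at worst nodal fibres and is smooth over $S\setminus E$. Since $L$ has a $K$-rational place, $K$ is algebraically closed in $L$. As $S$ is normal, the geometric fibres of $g$ are connected. The horizontal components of $D$ are sections by Step 1. They are disjoint and lie in the smooth locus, since they pass only through points of type (b).

It remains to show that the fibre over any point $s$ is split. By Step 3, the non-smooth locus of $g$ is the inverse image of that of $P\to S$. So by Step 1 and Lemma \ref{l-genus0}(2), every node of $Y_{\bar s}$ lies on a section of $g$, and so does some smooth point of each component. Hence the nodes are $k(s)$-rational and the components of $Y_s$ are geometrically irreducible.

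Finally, the equation $uv=\lambda$ holds Zariski locally on $P$, so each node of $P_{\bar s}$ lies on two distinct components. By Step 1, the same is true of each node of $Y_{\bar s}$. So the components are smooth.
\end{proof}

\subsection{Towers with prescribed units}
Let $\overline Z$ be the smooth projective curve with function field $F$.

\begin{prop}\label{p-tower}
Let $\Phi\subset\Omega_n\setminus\{0\}$ have bounded size. Then there are a set $\Psi\subset\Omega_n\setminus\{0\}$ of bounded size, containing $\Phi$ and $x_1,\dots,x_n$, and a good tower of standard morphisms of projective couples
$$(X_n,D_n)\to\cdots\to(X_0,D_0)$$
such that
\begin{enumerate}
\item $X_0$ is a smooth curve, finite over $\overline Z$, $k(X_i)\subset\Omega_i$, and $k(X_n)=F(\Psi)$;
\item each $\psi\in\Psi$ is a morphism $X_n\to\PP^1$, and $X_n\to\overline Z\times(\PP^1)^\Psi$ is finite;
\item $D_n$ is the union of the zeros and poles of the elements of $\Psi$;
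\item the morphism $X_n\setminus D_n\to\overline Z\times\A^n$ given by $\mathbf x$ is quasi-finite;
\item in the local models of each $X_i\to X_{i-1}$, the algebraic functions $u$ and $\lambda$ can be chosen of bounded degree.
\end{enumerate}
\end{prop}
\begin{proof}
\emph{Step 1.}
We use induction on $n$. If $n=0$, let $\Psi=\Phi$, let $X_0$ be the smooth projective curve with function field $F(\Phi)$, and define $D_0$ by (3).

Let $n\ge1$. Enlarge $\Phi$ so that it is closed under conjugation over $F(\mathbf x)$, and under $\phi\mapsto1-\phi$ for $\phi\ne1$. Let $\Delta\in F[\mathbf x]$ be the product of the leading coefficients, constant coefficients and discriminants of all the $p_\phi$, viewed as polynomials in $T$. Then $\Delta\ne0$. Let $\Sigma\subset\Omega_{n-1}$ consist of $0$, $1$ and the roots of $\Delta$ as a polynomial in $x_n$, and let $Q$ be its test set.

Let $\Phi'\subset\Omega_{n-1}$ consist of the non-zero elements among
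\begin{itemize}
\item the coefficients of $\Delta$ and of the $p_\phi$, as polynomials in $x_n,T$;
\item the differences of elements of $Q$;
\item the elements of the sets $\Phi_q$ of Lemma \ref{l-places}, for $q\in Q\cup\{\infty\}$.
\end{itemize}
This set has bounded size, by Lemmas \ref{l-bezout} and \ref{l-places}. Applying induction to it gives a set $\Psi'$ and a tower with top $(S,E)=(X_{n-1},D_{n-1})$. The elements of $\Phi'$ are units on $S\setminus E$. In particular $Q\subset K:=k(S)$, and \eqref{e-units} holds.

\emph{Step 2.}
Form $(P,B)$ as in \ref{ss-genus0}, with $x=x_n$, and let $L=K(x_n,\Phi)$. This is a Galois extension of $K(x_n)$ of bounded degree. On $P\setminus B$ the coefficients of the $p_\phi$ are regular. Also $\Delta$ is a unit there, being a product of an element of $\Phi'$ and factors $x_n-a$ with $a\in\Sigma$. So the leading coefficient, constant coefficient and discriminant of each $p_\phi$ are units on $P\setminus B$.

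It follows that the normalisation of $P\setminus B$ in $L$ is \'etale over $P\setminus B$, and that the elements of $\Phi$ are units on it. By the choice of the $\Phi_q$, the field $L$ has the rational places required in Proposition \ref{p-cover}. That proposition gives a standard good family $(X_n,D_n)\to(S,E)$ satisfying (5).

\emph{Step 3.}
Put $\Psi=\Psi'\cup\Phi\cup\{w_{ab}\}$. It has bounded size, contains $x_n=w_{01}$, and generates $L$ over $F$. The elements of $\Phi$ are morphisms $X_n\to\PP^1$ by Lemma \ref{l-unit}, and the other elements of $\Psi$ are morphisms by construction. As $X_n\to P$ is finite, (2) follows by induction.

All elements of $\Psi$ are units on $X_n\setminus D_n$. The zeros and poles of $\Psi'$ make up the vertical part of $D_n$, and those of the $w_{ab}$ contain the horizontal part. This gives (3). Finally, $X_n\setminus D_n$ is finite over the open subset $P\setminus B$ of $(S\setminus E)\times\A^1$, which gives (4).
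\end{proof}

\subsection{Bounded toroidalisation}

\begin{proof}[Proof of Theorem \ref{t-toroidal}]
\emph{Step 1.}
Put $n=d-1$. Shrink $Z$ so that it is affine and $f_*\OO_X(A)$ is free. A basis $s_0,\dots,s_N$ embeds $X$ in $\PP^N_Z$. The geometric generic fibre is reduced, has degree at most $r$, and lies in no hyperplane. A component of degree $r_j$ spans a linear space of dimension at most $r_j+n-1$. Hence $N+1\le\sum(r_j+n)\le rd$.

Choose a transcendence basis $x_1,\dots,x_n$ of $k(X)/F$ among the $s_i/s_0$, and embed $k(X)$ in $\Omega_n$. Each $s_i/s_0$ has degree at most $r$, since linear projections do not increase degrees.

Take a finite linear projection of the generic fibre $X_F$ onto $\PP^n_F$, and pull back the equation of the image of $D_F$. This gives a form $h$ of degree at most $r$ which vanishes on $D_F$ but not on $X_F$. Multiplying $h$ by a non-zero function on $Z$, we can assume that it has regular coefficients and vanishes on $D\cup f^{-1}(z)$. The set
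$$\Phi=\{s_i/s_j\}_{i,j}\cup\{h/s_0^{\deg h}\}$$
has size bounded in terms of $d,r$. Apply Proposition \ref{p-tower} to it. Let $f'\colon(X',D')\to(Z',E')$ be the part of $(X_n,D_n)\to(X_0,D_0)$ lying over $Z$. Then (1) holds, by \ref{ss-standard}.

\emph{Step 2.}
Each $s_i/s_j$ is a morphism $X'\to\PP^1$. So at every point of $X'$ there is an index $j$ such that all the $s_i/s_j$ are regular. The $s_i$ therefore define a projective morphism $\pi\colon X'\to X$ over $Z$. It is an alteration, as is $\mu\colon Z'\to Z$. Both have degree at most $[F(\Psi):F(\mathbf x)]$, which is bounded.

On $X'\setminus D'$ the elements of $\Phi$ are units, so $\pi$ maps this set into $\{s_0h\ne0\}$. Hence $D'$ contains the inverse image of $D\cup f^{-1}(z)$. Moreover, the quasi-finite morphism of Proposition \ref{p-tower}(4) factors through $\pi$ on $X'\setminus D'$. This proves (2), (4) and (5).

\emph{Step 3.}
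On $X_n$, and by restriction on $X'$, define
$$H=\sum_{\psi\in\Psi}\psi^*(\infty),\qquad G'=\sum_{\psi\in\Psi}\psi^*\bigl((0)+(\infty)\bigr),\qquad A'=K_{X_n}+(d+4)H.$$
Then $G'\sim2H$, and $\Supp G'=D'$ on $X'$. The variety $X_n$ is Gorenstein, being a tower of nodal curves over a smooth curve. It is also toroidal, hence klt. Adding to $H$ the pullback of a very ample divisor on $\overline Z$ gives an ample base point free divisor, by Proposition \ref{p-tower}(2). So by Lemma \ref{l-adjoint}(1), $K_{X'}+jH$ is very ample over $Z'$ for $j\ge d+2$. In particular $A'$ and $A'-G'$ are very ample over $Z'$, and (6) holds.

For (7) it is now enough to show that $H-\pi^*A$ is nef over $Z'$. Let $C$ be the normalisation of a curve in a fibre of $f'$, and choose $j$ such that $s_j$ does not vanish identically on $\pi(C)$. Then $\pi|_C$ is given by the functions $(s_i/s_j)|_C$. So $\pi^*A\cdot C$ is the degree of the maximum of their polar divisors. This is at most the degree of their sum, which is at most $H\cdot C$.

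\emph{Step 4.}
Let $V$ be a general fibre of $f'$. It is normal and connected, hence a variety. The number $\delta=(H|_V)^n$ is bounded by Lemma \ref{l-bezout}(3). As $\Psi$ generates $k(X')$ over $F$, the system $|H|_V|$ defines a birational morphism. By Lemma \ref{l-adjoint}(2),
\begin{equation}\label{e-effective}
\bigl((\delta+3)H-A'\bigr)|_V\ \text{ is linearly equivalent to an effective divisor.}
\end{equation}
Since $D'\le G'$ and $A'-G'$ is ample over $Z'$, we conclude that
$$\deg_{A'/Z'}D'\le\deg_{A'/Z'}A'=\vol(A'|_V)\le(\delta+3)^n\delta.$$
This completes the proof of (3).
\end{proof}

\section{\bf Toric models}

We keep the notation of the last proof and read off the toric models from the charts of \ref{ss-standard}.

\begin{proof}[Proof of Theorem \ref{t-toric}]
\emph{Step 1.}
Let $R_i$ be the henselian local ring of $X_i$ at the image of $x'$. Embed $\Frac R_n$ in $\Omega_n$ over $k(X')$, so that $R_i\subset\Omega_i$. After shrinking $Z'$, choose an \'etale morphism $u_0\colon Z'\to W_0$ with $E'=\{u_0=0\}$. Here $W_0=\A^1$ if $z'\in E'$, and $W_0=\Gm$ otherwise.

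By \ref{ss-standard}, this chart extends to charts $W_n\to\cdots\to W_0$ for the rings $R_i$. The ring $k[W_i]$ is obtained from $k[W_{i-1}]$ by adjoining $u_i^{\pm1}$, or $u_i$, or $u_i$ and $v_i=\chi_i/u_i$, according to the type. In the last case
$$\chi_i=u_0^{m_0}\cdots u_{i-1}^{m_{i-1}}$$
involves only those $u_j$ which vanish at $x'$, and $\chi_i$ is a unit of $R_{i-1}$ times the monomial $\lambda_i$ of the local model. By Proposition \ref{p-tower}(5), the $u_i$ with $i\ge1$ and the $\lambda_i$ have bounded degree.

\emph{Step 2.}
We show that the $v_i$ have bounded degree too. Put $t_j=u_j-u_j(x')$. The completion of $R_{i-1}$ is the power series ring of a monoid whose group has basis $t_0,\dots,t_{i-1}$. Choose a real linear form which is positive on the non-zero elements of this monoid and takes $\Q$-linearly independent values on this basis. It defines a valuation $\nu$ with
$$\textstyle\nu(\lambda_i)=\sum_j m_j\nu(t_j),\qquad\nu(F^*)\subseteq\Z\,\nu(t_0).$$
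By Lemma \ref{l-bezout}(1), the elements $\lambda_i,t_1,\dots,t_{i-1}$ of $\Omega_{i-1}$ satisfy a non-trivial relation of bounded degree over $F$. Two distinct terms of this relation, with exponents $(l,I)$ and $(l',I')$, have the same value. So
$$(l-l')m_j=I'_j-I_j\qquad(1\le j<i).$$
This forces $l\ne l'$, and it bounds $|m_1|,\dots,|m_{i-1}|$. The exponent $m_0$ need not be bounded, but $u_0^{m_0}$ lies in $k(Z')$ and so has degree at most $\deg\mu$. Therefore the set $\Theta$ of all the $u_i$ and $v_i$ with $i\ge1$ has bounded size.

\emph{Step 3.}
Let $Y^\circ=Z'\times_{W_0}W_n$. It is \'etale over $W_n$, and the inverse image of the torus is the dense open subset $U=(Z'\setminus E')\times\Gm^n$. So $Y^\circ$ is a normal variety. The functions in $\Theta$ embed it as a locally closed subvariety of $Z'\times(\PP^1)^\Theta$. Let $Y'$ be its closure, and put
$$\textstyle L'=Y'\setminus U,\qquad H'=\sum_{\theta\in\Theta}\theta^*(\infty).$$
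Then $H'$ is ample over $Z'$. The set $L'$ is a divisor, namely the union of the inverse image of $E'$ and the zeros and poles of $\Theta$.

The map $(1:u_1:\dots:u_n)$ identifies $U$ with $P'\setminus B'$, giving (5). The pair $(Y^\circ,L'|_{Y^\circ})$ is \'etale over a toric pair, so it is lc. The form
$$\frac{du_0}{u_0}\wedge\cdots\wedge\frac{du_n}{u_n}$$
generates the log canonical sheaves of both this pair and $(P',B')$. Hence every divisor over $Y^\circ$ has the same log discrepancy for both pairs. This will give (6), since $y'$ will lie in $Y^\circ$.

\emph{Step 4.}
Let $\widetilde X$ be the normalisation of $X'$ in $k(X')(\Theta)\subseteq\Frac R_n$. As $R_n$ is normal, $\Spec R_n\to X'$ lifts to $\widetilde X$. Let $m'$ be the image of the closed point. The composite $R_n\to R_{m'}\to R_n$ is the identity. The second map is thus a surjection between domains of the same dimension, so both maps are isomorphisms.

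Hence $\widetilde X\to X'$ is \'etale at $m'$, and $\Theta$ defines a morphism from a neighbourhood of $m'$ to $Y^\circ$. Its composite with $Y^\circ\to W_n$ induces our chart. So it is \'etale at $m'$ and matches the boundaries. Let $M'$ be the closure of the graph of $\widetilde X\bir Y'$, and let $N'$ be the normalised closure of the graph of $M'\bir P'$. Then (1)--(4) and (6) hold.

\emph{Step 5.}
We work on a general fibre of $N'\to Z'$. There the pullback of the hyperplane at infinity of $P'$ is the maximum of the polar divisors of $u_1,\dots,u_n$, so it is at most $H'$. Also $B'$ is linearly equivalent to $d$ times this hyperplane. Together with \eqref{e-effective}, this gives
$$\vol_{/Z'}(A'|_{N'}+H'|_{N'}+B'|_{N'})\le\vol_{/Z'}\bigl((\delta+3)H|_{N'}+(d+1)H'|_{N'}\bigr).$$
The right-hand side is bounded, by Lemma \ref{l-bezout}(3) applied to $\Psi\cup\Theta$. The bound does not depend on $x'$, so (7) holds after enlarging $r'$.
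\end{proof}

\begin{thebibliography}{KKMS}

\bibitem[B1]{B1} C. Birkar, \emph{Toroidal and toric models of fibrations over curves}, arXiv:2510.05765.

\bibitem[B2]{B2} C. Birkar, \emph{Singularities on Fano fibrations and beyond}, arXiv:2305.18770.

\bibitem[BP]{BP} F. Bogomolov, T. Pantev, \emph{Weak Hironaka theorem}, Math. Res. Lett. \textbf{3} (1996), 299--307.

\bibitem[dJ1]{dJ1} A. J. de Jong, \emph{Smoothness, semi-stability and alterations}, Publ. Math. IH\'ES \textbf{83} (1996), 51--93.

\bibitem[dJ2]{dJ2} A. J. de Jong, \emph{Families of curves and alterations}, Ann. Inst. Fourier \textbf{47} (1997), 599--621.

\bibitem[GHP]{GHP} L. Gerritzen, F. Herrlich, M. van der Put, \emph{Stable $n$-pointed trees of projective lines}, Indag. Math. \textbf{50} (1988), 131--163.

\bibitem[HM]{HM} J. Harris, D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--86.

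\bibitem[I]{I} L. Illusie, \emph{An overview of the work of K. Fujiwara, K. Kato, and C. Nakayama on logarithmic \'etale cohomology}, Ast\'erisque \textbf{279} (2002), 271--322.

\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.

\bibitem[L]{L} R. Lazarsfeld, \emph{Positivity in algebraic geometry I}, Springer, 2004.

\bibitem[LL]{LL} Q. Liu, D. Lorenzini, \emph{Models of curves and finite covers}, Compositio Math. \textbf{118} (1999), 61--102.

\bibitem[M]{M} S. Mochizuki, \emph{Extending families of curves over log regular schemes}, J. Reine Angew. Math. \textbf{511} (1999), 43--71.

\bibitem[P]{P} K. H. Paranjape, \emph{The Bogomolov--Pantev resolution, an expository account}, arXiv:math/9806084.

\bibitem[S]{S} T. Saito, \emph{Log smooth extension of a family of curves and semi-stable reduction}, J. Algebraic Geom. \textbf{13} (2004), 287--321.

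\end{thebibliography}

\end{document}
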